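\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\title{Almost Obvious Combinatorial Allocation and the Value of Contingent Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer must divide $m$ items among $n$ agents with private, monotone valuations. Obvious strategy-proofness (OSP) asks that agents be able to justify their choices without reasoning case by case. I ask whether good allocation is possible when agents can do some reasoning of this kind, or can average over the designer's randomization. Suppose that outcomes may be lotteries and that each decision may be justified using $k$ cases. If $m\geq Cn^2\log(nk/\varepsilon)$, no mechanism has welfare approximation ratio below $(1-\varepsilon)n$. A ratio of $n$ is attained by giving everything to a random agent. The same bound, with $k=1$, holds for mechanisms that are OSP only in expectation over hidden coin tosses. Hence, for polynomial $k$, the best ratio is $\min\{n,\sqrt m\}$ up to a factor $O(\sqrt{\log m})$, and improving on the trivial ratio can require $2^{\Omega(m/n^2)}$ cases. The results make no assumption about payments.
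\end{abstract}

Suppose that a regulator is assigning radio frequencies to operators in adjacent regions. Two neighbors can share a band in many ways, and each knows privately which of these suit her equipment. The Vickrey--Clarke--Groves (VCG) mechanism finds a division that suits both. To see that honesty is optimal, however, an operator must go through the possible reports of her rivals and compare outcomes separately for each. With one item this burden can be removed at no cost, by running an ascending auction. How much of it can be removed when there are many items?

The usual standard for removing all of it is obvious strategy-proofness (Li, 2017): the worst outcome of the recommended action must be at least as good as the best outcome of a deviation. Ron (2024) shows that deterministic OSP auctions have welfare approximation ratio at least $\min\{m,n\}$. Ron and Schoepflin (2025) show that randomization helps. They observe that a ratio of $O(\sqrt m)$ is attainable for arbitrary valuations, prove lower bounds of $8/7$ and $6/5$ in special cases, and leave open the ratio of randomized OSP mechanisms in general. They also ask for separations between dominant strategies and OSP outside auctions.

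Their lower bounds concern agents who cannot distinguish even two contingencies, and who treat every coin toss as adversarial. A designer could reasonably hope to do much better with agents who are slightly more capable. Agents might split their rivals' behavior into a manageable number of cases, as proposed by Zhang and Levin (2017). They might also compute expectations over the designer's coins. I know of no lower bound for combinatorial auctions under either relaxation. This paper determines the best ratio under each, for arbitrary monotone valuations.

The first result, Theorem \ref{thm:cases}, concerns mechanisms in which every decision can be justified with at most $k$ cases. The cases may be chosen afresh for each type, history and deviation, and outcomes may be lotteries. With $O(n^2\log(nk))$ items, such a mechanism is essentially no better than giving all items to a random agent. On the domain used in the proof, any mechanism that does appreciably better needs as many cases as sealed-bid VCG, up to a polynomial.

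The second result, Theorem \ref{thm:exp}, gives the same bound when agents take expectations over all chance moves, including moves that were made earlier and hidden from them. Neither theorem assumes individual rationality or restricts payments. Both therefore apply to allocation without money, where they separate dominant strategies from these simple mechanisms by a factor of order $n$.

The method comes from Valenzuela-Stookey (2026), who studies OSP allocation of tasks by lottery. In that model the other agents can always force the status quo. An agent therefore cannot be offered two options that would both be a gain for some single type. Farkas' lemma produces such a type unless the options are \emph{polarized}, and this limits what a menu can reveal. I use the same device. Two reports cannot be told apart if one can build a third type that is tied to both. Here there is no status quo, so its role is played by other reports of a rival. The third type is a hybrid of the two reports. To keep lotteries from treating the hybrid specially, I hide its distinguishing features among many decoys.

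\vspace{3mm}
\noindent\textit{Related literature}

\vspace{3mm}
Bade and Gonczarowski (2017), Ron (2024), and Ron and Schoepflin (2025) are the closest papers on OSP auctions. Like them, I examine the first node at which a small family of types is split. Adding the OSP inequalities of two types, as in Section \ref{sec:exp}, is the two-cycle argument of Ferraioli et al.\ (2023). Recent work on clock auctions shows that randomization does not give a constant ratio in single-parameter environments (\emph{Tight Approximation Bounds for Clock Auctions}, 2026). The loss there is at most logarithmic in $n$.

Dominance relative to a partition is due to Zhang and Levin (2017), and Chew and Wang (2022) index it by the number of cells. Versions of OSP that take expectations over coins appear in Ferraioli and Ventre (2021). My definitions only impose necessary conditions in the spirit of these notions.

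Giving each pair of agents its own block of items is adapted from the lower bound of Marinkovic, Soto and Verdugo (2023) for online algorithms. Related constructions go back to Nisan (2002), and planting one common element in two random sets goes back to work on set disjointness (Razborov, 1992). My bounds do not come from communication, in contrast to those of Dobzinski, Ron and Vondr\'ak (2022) and Qiu (2026). For polynomial $k$, every type in the proofs has a description of polynomial length.

Section \ref{sec:model} sets out the model. Section \ref{sec:cases} treats reasoning by cases and Section \ref{sec:exp} treats expectations. Section \ref{sec:nomoney} turns to allocation without money, and Section \ref{sec:conclusion} lists what remains open. Two short proofs are in the appendix.

\section{Model}\label{sec:model}

There is a set $M$ of $m$ items, and there are $n\geq 2$ agents. A \emph{valuation} is a monotone function $v:2^M\to\mathbb R_+$ with $v(\varnothing)=0$. For a positive integer $H$, let $\V_H$ be the set of valuations with $v(M)=1$ whose values are multiples of $1/H$. This is the type space of each agent. A mechanism for a larger space can be restricted to $\V_H$, so the lower bounds extend to larger spaces.

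An \emph{allocation} is a list $(S_1,\dots,S_n)$ of disjoint bundles. An \emph{outcome} $o$ is a lottery over allocations together with a payment $p_i\in\mathbb R$ for each agent. If agent $i$ has type $v$, her payoff is
\[
u_v(o)=\E[v(S_i)]-p_i .
\]
Welfare is the sum of the agents' values. The \emph{ratio} of a mechanism is the maximum, over type profiles, of optimal welfare divided by the mechanism's expected welfare. Giving $M$ to a uniformly random agent has ratio at most $n$.

\subsection{Obviousness with few cases}

A \emph{protocol} is a finite tree in which each internal node belongs to an agent and each leaf is labeled with an outcome. It comes with a strategy for each type, which selects an edge at each of the agent's nodes. When agent $i$ has type $v$ and her opponents have type profile $b$, write $o(v,b)$ for the outcome and let
\[
U_b(v)=u_v(o(v,b)).
\]
A type \emph{reaches} node $h$ if it selects the edge toward $h$ at each of the agent's nodes above $h$. A profile reaches $h$ if all of its types do. Two types of agent $i$ \emph{separate} at one of her nodes if both reach it and they select different edges there.

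\begin{definition}
A protocol is \emph{$k$-obvious} if the following holds whenever two types $v,v'$ of an agent separate at a node $h$. The opponent profiles that reach $h$ can be partitioned into at most $k$ \emph{cases} such that
\begin{equation}\label{eq:cases}
u_v(o(v,b))\geq u_v(o(v',b'))\qquad\text{for all $b,b'$ in the same case.}
\end{equation}
The partition may depend on $v$, $v'$ and $h$. A \emph{$k$-obvious mechanism} is a probability distribution over $k$-obvious protocols.
\end{definition}

\noindent\textbf{Examples.}
\begin{itemize}
\item \textit{OSP mechanisms.} Every distribution over OSP protocols is $1$-obvious. This includes the mechanisms of Ron and Schoepflin (2025), whose leaves carry deterministic allocations.
\item \textit{Reasoning with a fixed partition.} If each agent's strategy is obviously dominant within every cell of a $k$-cell partition of her opponents' behavior, the protocol is $k$-obvious.
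\item \textit{Direct mechanisms with few payoff levels.} Take a truthful direct mechanism in which $U_b(v)$ takes at most $k$ values for each $v$. Let the agents report in turn, and group the profiles $b$ by the value of $U_b(v)$. Then \eqref{eq:cases} holds. In particular, VCG on $\V_H$ is $(H+1)$-obvious.
\end{itemize}

\subsection{Discussion of modeling assumptions}

\subsubsection*{Why perfect information?}
This loses nothing. Order any simultaneous moves arbitrarily. The opponent profiles that reach a node are among those that reach its information set. So a partition that works at the information set also works at the node.

\subsubsection*{Why finely specified values?}
The VCG example shows that a lower bound for $k$ cases needs about $\log_2 k$ bits of precision. I use $O(\log(nk/\varepsilon))$ bits. Precision alone is not the obstacle, since the single-item ascending auction is $1$-obvious at every precision.

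\subsubsection*{Transfers}
Payments may have either sign, and losers may pay or be paid. Setting all payments to zero gives the model without money.

\section{When does contingent reasoning help?}\label{sec:cases}

Throughout, $T\geq 200$ is an integer, and
\[
H=T^{10},\qquad q=\lceil 21\log_2 T\rceil .
\]

\begin{theorem}\label{thm:cases}
If $T\geq 2k+1$ and $m\geq n(n-1)q$, then every $k$-obvious mechanism on $\V_H$ has ratio at least $n(1-2n^2/T)$.
\end{theorem}

Taking $T\geq 2n^2/\varepsilon$ gives the bound $(1-\varepsilon)n$. The theorem also gives a bound in terms of $m$.

\begin{corollary}\label{cor:m}
For all $n$, $m$ and $k$ there is an $H$, polynomial in $k$ and $m$, such that every $k$-obvious mechanism on $\V_H$ has ratio
\[
\Omega\Big(\min\Big\{n,\ \sqrt{m/\log(2km)}\Big\}\Big).
\]
\end{corollary}
\begin{proof}
See Appendix \ref{app:m}.
\end{proof}

Dobzinski, Nisan and Schapira (2012) give a randomized mechanism with ratio $O(\sqrt m)$ for arbitrary monotone valuations. Ron and Schoepflin (2025) observe that it is a distribution over OSP protocols. So when $k$ is polynomial in $m$, Corollary \ref{cor:m} is tight up to a factor $O(\sqrt{\log m})$. Comparing the theorem with the VCG example gives the following.

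\begin{corollary}\label{cor:threshold}
Suppose that $T\geq 2n^2/\varepsilon$ and $m\geq n(n-1)q$. On $\V_H$, a ratio below $(1-\varepsilon)n$ requires more than $(H^{1/10}-1)/2$ cases, and a ratio of $1$ is attained with $H+1$ cases.
\end{corollary}

The condition on $m$ allows $T$ to be as large as $2^{\Omega(m/n^2)}$, so the number of cases required can be exponential.

\subsection{Proof of Theorem \ref{thm:cases}}

The proof constructs a distribution of types under which all agents can be satisfied at once, but the mechanism rarely satisfies any two. I start with two consequences of the definition.

\begin{lemma}\label{lem:basic}
In a $k$-obvious protocol the following hold.
\begin{enumerate}[i.]
\item $U_b(v)\geq u_v(o(v',b))$ for all $v,v',b$. In particular, $U_b(v)\geq U_b(v')$ if $v\geq v'$ on every bundle.
\item Suppose that $v$ and $v'$ differ by at most $1/H$ on every bundle and separate at $h$. Then among any $k+1$ opponent profiles that reach $h$ there are two, $b$ and $b'$, with $|U_b(v)-U_{b'}(v)|\leq 2/H$.
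\end{enumerate}
\end{lemma}
\begin{proof}
For \textit{i.}, either $(v,b)$ and $(v',b)$ end at the same leaf, or $v$ and $v'$ separate at a node that $b$ reaches. In the second event, apply \eqref{eq:cases} with $b'=b$. For \textit{ii.}, two of the profiles lie in the same case. By \eqref{eq:cases} and part \textit{i.},
\[
U_b(v)\geq u_v(o(v',b'))\geq U_{b'}(v')-\tfrac1H\geq u_{v'}(o(v,b'))-\tfrac1H\geq U_{b'}(v)-\tfrac2H .
\]
The same holds with $b$ and $b'$ exchanged.
\end{proof}

\noindent\textbf{Blocks and codes.} For each pair of agents $i<j$, set aside a \emph{block} of $2q$ items, labeled $(\ell,x)$ with $1\leq\ell\leq q$ and $x\in\{0,1\}$. This uses $n(n-1)q$ items, and any others are worthless. A \emph{code} is a string $z\in\{0,1\}^q$. In this block, a bundle of agent $i$ \emph{holds} $z$ if it contains $(\ell,z_\ell)$ for every $\ell$. A bundle of agent $j$ holds $z$ if it contains $(\ell,1-z_\ell)$ for every $\ell$. Each code thus describes one way to split the block. Disjoint bundles of $i$ and $j$ can hold codes $z$ and $z'$, respectively, only if $z=z'$.

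A \emph{table} is a function $t$ from codes to $\{0,1/H,\dots,1\}$ with maximum $1$. Agent $i$ has a table $t_e$ for each of her $n-1$ blocks $e$. Let $\tau_e(S)$ be the largest value of $t_e(z)$ over the codes that $S$ holds in block $e$, or $0$ if it holds none. Her valuation is
\begin{equation}\label{eq:val}
v(S)=\max\Big\{0,\ 1-\sum_{e}\big(1-\tau_e(S)\big)\Big\}.
\end{equation}
This belongs to $\V_H$. Say that an agent is \emph{served} if her realized bundle has positive value, which requires $\tau_e>0$ in all her blocks. Two facts follow directly from the definitions.
\begin{enumerate}[(a)]
\item If $i$ and $j$ are both served, then in their block each holds exactly one code. It is the same code, and both tables are positive on it.
\item Raising entries of one table by at most $\lambda$ raises the value of each bundle by between $0$ and $\lambda$. If $S$ has positive value and $z$ is the only code it holds in the block, then raising $t(z)$ by $\lambda$ raises $v(S)$ by exactly $\lambda$.
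\end{enumerate}

The next lemma reduces the problem to a single pair.

\begin{lemma}\label{lem:reduce}
Draw the pair of tables for each block independently, from a distribution under which some code always has value at least $1-1/T$ in both tables. Suppose that for each block, and any tables in the other blocks, a mechanism serves both agents of the block with probability at most $3/T$. Then there is a profile at which
\begin{itemize}
\item some allocation gives every agent value at least $1-n/T$, and
\item the mechanism's expected welfare is at most $1+3n^2/(2T)$.
\end{itemize}
Consequently its ratio is at least $n(1-2n^2/T)$.
\end{lemma}
\begin{proof}
Splitting each block according to its common code gives every agent at least $1-n/T$. Let $W$ be the number of agents served. Welfare is at most $W$, and $W\leq 1+\binom W2$. So expected welfare is at most $1+\binom n2\frac3T$, and some profile does no better than this average. If $T>2n^2$, the ratio there is at least
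\[
n\,\frac{1-n/T}{1+3n^2/(2T)}\geq n\Big(1-\frac nT-\frac{3n^2}{2T}\Big)\geq n\Big(1-\frac{2n^2}{T}\Big).
\]
If $T\leq 2n^2$, the claimed bound is trivial.
\end{proof}

A lottery cannot favor particular codes if they look like many others.

\begin{lemma}\label{lem:decoy}
Consider a random profile in which agent $i$'s table $t^+$ in some block equals $1$ on a set $Y$ of codes. Conditional on the profile and on $Y$, let $X$ be a uniformly random proper subset of $Y$ of fixed size. Let $t^-\leq t^+$ be a table that agrees with $t^+$ outside $X$, and let $v^+$ and $v^-$ be the two valuations. If $S$ is the bundle that $i$ receives at the profile, then
\[
\E[v^+(S)-v^-(S)]\leq |X|/|Y| .
\]
\end{lemma}
\begin{proof}
The difference is at most $1$. It is zero unless $S$ holds a code in $X$ and none in $Y\setminus X$. In that event, the lexicographically first code of $Y$ held by $S$ lies in $X$. Given the profile and $Y$, the bundle $S$ is independent of $X$. So the event has probability at most $|X|/|Y|$.
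\end{proof}

\noindent\textbf{The distribution.} Let $K=2T^2$ and $r=T^{20}$. For the block of $i$ and $j$, choose uniformly at random two sets $D$ and $D'$ of $r$ \emph{decoys} each, and a $K\times K$ \emph{array} of codes $z_{\alpha\beta}$. All of these codes are distinct, which is possible because $2r+K^2\leq T^{21}\leq 2^q$. Draw $\xi_{\alpha\beta}$ and $\xi'_{\alpha\beta}$ independently and uniformly from the $T^9$ multiples of $1/H$ in $(1-1/T,1]$. Define tables as follows.
\begin{itemize}
\item The \emph{row} $a_\alpha$ equals $1$ on $D$, equals $\xi_{\alpha\beta}$ on $z_{\alpha\beta}$ for each $\beta$, and is $0$ elsewhere.
\item The \emph{column} $b_\beta$ equals $1$ on $D'$, equals $\xi'_{\alpha\beta}$ on $z_{\alpha\beta}$ for each $\alpha$, and is $0$ elsewhere.
\end{itemize}
Agent $i$ gets a uniformly random row and agent $j$ gets an independent, uniformly random column. The only code on which both $a_\alpha$ and $b_\beta$ are positive is $z_{\alpha\beta}$. By Lemma \ref{lem:reduce}, the theorem follows from the next proposition, applied to each protocol that the mechanism uses.

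\begin{proposition}\label{prop:pair}
Fix a $k$-obvious protocol with $2k+1\leq T$, and fix the tables in all other blocks. Then $i$ and $j$ are both served with probability at most $3/T$.
\end{proposition}

\begin{proof}
Identify the type of $i$ with her table in this block, and her opponents' profile with the table of $j$. Let $\sigma_{\alpha\beta}$ be the probability that both are served in the outcome at $(a_\alpha,b_\beta)$. Call the cell $(\alpha,\beta)$ \emph{successful} if $\sigma_{\alpha\beta}\geq 1/T$.

Let $a^-_{\alpha\beta}$ be the table that equals $1$ on $D$, equals $\xi_{\alpha\beta}$ on $z_{\alpha\beta}$, and is $0$ elsewhere. Obtain $a^+_{\alpha\beta}$ from it by setting to $1$ every array code outside column $\beta$. Write
\[
\phi_{\alpha\beta}=U_{b_\beta}(a^-_{\alpha\beta}),\qquad \Delta_{\alpha\beta}=U_{b_\beta}(a^+_{\alpha\beta})-\phi_{\alpha\beta}\geq 0 .
\]
The first claim says that, against column $\beta$, the entries in other columns barely affect the agent's payoff.

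\medskip
\noindent\textit{Claim 1.} $\Pr[\Delta_{\alpha\beta}>1/H]\leq 4/T^6$.

\noindent\textit{Proof of Claim 1.} Let $X$ be the set of array codes outside column $\beta$, and let $Y=D\cup X$. The profile $(a^+_{\alpha\beta},b_\beta)$ depends on $D$ and $X$ only through $Y$. So, given this profile and $Y$, the set $X$ is a uniformly random subset of $Y$ of size $K^2-K$. By Lemma \ref{lem:basic}\textit{i.}, $\Delta_{\alpha\beta}$ is at most the amount by which $a^+_{\alpha\beta}$ values the outcome at this profile more than $a^-_{\alpha\beta}$ does. Lemma \ref{lem:decoy} then gives $\E[\Delta_{\alpha\beta}]\leq K^2/r$. By Markov's inequality the probability is at most $HK^2/r=4/T^6$. \hfill\qedsymbol

\medskip
\noindent\textit{Claim 2.} For $\beta\neq\beta'$, the probability that $(\alpha,\beta)$ is successful and $|U_{b_\beta}(a_\alpha)-\phi_{\alpha\beta'}|\leq 4/H$ is at most $9/T^8$.

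\noindent\textit{Proof of Claim 2.} Condition on everything except $\xi=\xi_{\alpha\beta}$. This fixes $b_\beta$ and $\phi_{\alpha\beta'}$. Write $f(\xi)=U_{b_\beta}(a_\alpha)$. Suppose that the cell is successful at $\xi$, and let $\tilde\xi>\xi$. By facts (a) and (b), the type with $\tilde\xi$ values the outcome of the type with $\xi$ more highly, by at least $(\tilde\xi-\xi)/T$. Lemma \ref{lem:basic}\textit{i.} gives
\[
f(\tilde\xi)\geq f(\xi)+(\tilde\xi-\xi)/T .
\]
So any two values of $\xi$ for which the event occurs are within $8T/H$ of each other. There are at most $8T+1\leq 9T$ such values, out of $T^9$. \hfill\qedsymbol

\medskip
Both claims hold for agent $j$ as well, with rows and columns exchanged. Call the draw \emph{regular} if none of the events in the two claims occurs, for either agent and any indices. A draw fails to be regular with probability at most
\[
2K^2\cdot\frac4{T^6}+2K^3\cdot\frac9{T^8}=\frac{176}{T^2}\leq\frac1T .
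\]
Fix a regular draw. For a set $J$ of columns, let $C(\alpha,J)$ be the set of tables that agree with $a_\alpha$ outside the array and on all array codes in the columns $J$. The remaining entries are arbitrary.

\medskip
\noindent\textit{Claim 3.} Suppose that $|J|=k+1$ and that $(\alpha,\beta)$ is successful for all $\beta\in J$. Let $h$ be a node of agent $i$ that is reached by $a_\alpha$ and by every $b_\beta$ with $\beta\in J$. Then every table in $C(\alpha,J)$ reaches $h$ and selects the same edge there as $a_\alpha$.

\noindent\textit{Proof of Claim 3.} Let $a\in C(\alpha,J)$ and $\beta\in J$. Then $a^-_{\alpha\beta}\leq a\leq a^+_{\alpha\beta}$, so monotonicity and regularity give
\begin{equation}\label{eq:sandwich}
\phi_{\alpha\beta}\leq U_{b_\beta}(a)\leq\phi_{\alpha\beta}+1/H .
\end{equation}
Let $\beta'\neq\beta$ also lie in $J$. Regularity gives $|U_{b_\beta}(a_\alpha)-\phi_{\alpha\beta'}|>4/H$. Applying \eqref{eq:sandwich} to $a_\alpha$ gives $|\phi_{\alpha\beta}-\phi_{\alpha\beta'}|>3/H$. Applying it to $a$, for both columns, gives
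\[
|U_{b_\beta}(a)-U_{b_{\beta'}}(a)|>2/H .
\]
Call two tables adjacent if they differ by $1/H$ in a single entry. By Lemma \ref{lem:basic}\textit{ii.}, adjacent tables in $C(\alpha,J)$ cannot separate at any node on the path from the root to $h$, including $h$ itself. The set $C(\alpha,J)$ is connected under adjacency and contains $a_\alpha$. The claim follows by induction along the path. \hfill\qedsymbol

\medskip
Let $\Gamma$ be the bipartite graph on rows and columns whose edges are the successful cells.

\medskip
\noindent\textit{Claim 4.} $\Gamma$ has no non-empty subgraph with minimum degree at least $T+1$.

\noindent\textit{Proof of Claim 4.} Suppose that it has one, with row set $A$ and column set $B$. Walk down from the root, following the fixed types of the other agents, for as long as all rows in $A$ agree and all columns in $B$ agree.

Suppose first that the walk ends at a leaf. Then all profiles in $A\times B$ have the same outcome. Fix $\alpha\in A$. By fact (a), the events ``both are served under $(a_\alpha,b_\beta)$'' are disjoint for different $\beta$, because each determines the code held. At least $T+1$ of them have probability at least $1/T$, which is impossible.

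So the walk stops at a node $h$. By symmetry, assume that two rows $\alpha,\alpha'\in A$ separate there. All columns in $B$ reach $h$. Since $T+1\geq 2k+2$, we can choose disjoint sets $J,J'\subseteq B$ of size $k+1$, with $J$ consisting of neighbors of $\alpha$ and $J'$ of neighbors of $\alpha'$. Consider the hybrid table that equals $a_\alpha$ on the columns $J$ and equals $a_{\alpha'}$ elsewhere. It lies in both $C(\alpha,J)$ and $C(\alpha',J')$. By Claim 3 it selects the same edge at $h$ as each of the two rows, a contradiction. \hfill\qedsymbol

\medskip
By Claim 4, we can remove all $2K$ vertices of $\Gamma$ one at a time, each having degree at most $T$ when removed. So $\Gamma$ has at most $2KT$ edges. On a regular draw, the average of $\sigma_{\alpha\beta}$ is therefore at most $1/T+2T/K=2/T$. Irregular draws add at most $1/T$.
\end{proof}

\section{Obviousness in expectation}\label{sec:exp}

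In Theorem \ref{thm:cases}, agents average over the lottery at a leaf, but the coins that select the protocol are public. Now let chance move at any point, and let the designer conceal what it did.

Consider a finite extensive-form game with perfect recall, with chance moves and imperfect information allowed, and with a pure strategy for each type. Each leaf carries an allocation and payments; a lottery is simply a final chance move. An information set $I$ of agent $i$ is a \emph{point of departure} for her types $v,v'$ if both strategies agree with all her own earlier actions leading to $I$, and they prescribe different actions at $I$. Write $\E_{v,b}$ for expectation over chance when the profile is $(v,b)$.

\begin{definition}
The game is \emph{OSP in expectation} if
\begin{equation}\label{eq:exp}
\E_{v,b}[u_v\mid I]\geq \E_{v',b'}[u_v\mid I]
\end{equation}
for all $v,v'$, every point of departure $I$, and all opponent profiles $b,b'$ for which both conditional expectations are defined.
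\end{definition}

Li's definition takes worst and best cases over chance as well, so it implies \eqref{eq:exp}.

\begin{theorem}\label{thm:exp}
If $m\geq n(n-1)q$, then every game on $\V_T$ that is OSP in expectation has ratio at least $n(1-2n^2/T)$.
\end{theorem}

\begin{proof}
Use the same blocks and the valuations \eqref{eq:val}. In the block of $i$ and $j$, choose decoy sets $D,D'$ of size $r=T^{20}$ and codes $z_1,\dots,z_T$, all distinct and uniformly at random. Define tables for agent $i$ as follows, with unspecified entries equal to $0$.
\begin{itemize}
\item The table $a_l$ equals $1$ on $D$ and $1-1/T$ on $z_l$.
\item For $l\neq l'$, the hybrid $c_{ll'}$ equals $1$ on $D\cup\{z_l,z_{l'}\}$.
\end{itemize}
Define $b_l$ and hybrids for agent $j$ in the same way, using $D'$. All the resulting valuations lie in $\V_T$. The actual tables are $(a_l,b_l)$, for a uniformly random $l$.

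Fix the tables in the other blocks. Draw an outcome at every chance node in advance, so that the plays of all profiles are defined on one probability space. Say that $l$ \emph{succeeds} if both agents are served at $(a_l,b_l)$. By Lemma \ref{lem:reduce}, it suffices to show that the expected number of successful indices is at most $3$.

Walk down the tree while maintaining a set of \emph{live} indices, initially all of them. A table is live if its indices are. At chance nodes and nodes of other agents, follow the drawn outcome or the fixed type. At a node of $i$ where all her live tables agree, follow their common action.

If they disagree, then some live $a_l$ disagrees with some live $c_{ll'}$, since the hybrids link all her live tables. Choose a third live index $l''$, remove $l$, and record the \emph{label} $(i,l,l',l'')$. Repeat until the live tables agree. Treat the nodes of $j$ in the same way, and make all choices by a fixed rule. Stop at a leaf, or as soon as only two indices are live.

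\medskip
\noindent\textit{Claim 1.} At most two of the indices that are never removed succeed.

\noindent\textit{Proof of Claim 1.} If more than two remain, their profiles all end at the same leaf. By fact (a), success of $l$ requires $z_l$ to be the only code held, so at most one succeeds. \hfill\qedsymbol

\medskip
\noindent\textit{Claim 2.} For each label $(i,l,l',l'')$, the probability that it is recorded and $l$ succeeds is at most $\sqrt{2T/r}$.

\noindent\textit{Proof of Claim 2.} First fix the codes. Let $a=a_l$ and $c=c_{ll'}$, and let $w(S)\geq 0$ be the value of $S$ under $c$ minus its value under $a$. For a point of departure $I$ of $a$ and $c$, let $P_I$ be the probability that the play of $(a,b_l)$ passes through $I$. Let $Q_I$ be the same probability for $(c,b_{l''})$. When both are positive, set
\[
s_I=\Pr{}_{a,b_l}[\,l\text{ succeeds}\mid I\,],\qquad g_I=\E_{c,b_{l''}}[\,w(S_i)\mid I\,].
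\]
Apply \eqref{eq:exp} to type $a$ facing $b_l$, with deviation $c$ facing $b_{l''}$. Apply it again with these two profiles exchanged, and add. The payments cancel, leaving
\[
g_I\geq\E_{a,b_l}[\,w(S_i)\mid I\,]\geq s_I/T ,
\]
where the last step uses facts (a) and (b).

Suppose that the label is recorded at a node. The four tables $a,c,b_l,b_{l''}$ were live until then, so both plays pass through this node, and its information set $I$ is a point of departure. The probability that the label is recorded in $I$ and $l$ succeeds is therefore at most
\[
\min\{Q_I,\ P_Is_I\}\leq\sqrt{Q_IP_Is_I}\leq\sqrt{T\,P_I\,Q_Ig_I}.
\]
By perfect recall, a play passes through at most one point of departure of $a$ and $c$. Hence $\sum_IP_I\leq1$ and $\sum_IQ_Ig_I\leq G$, where $G=\E_{c,b_{l''}}[w(S_i)]$. Summing over $I$ and using the Cauchy--Schwarz inequality bounds the probability by $\sqrt{TG}$.

Now average over the codes. The profile $(c,b_{l''})$ depends on $D$ and $X=\{z_l,z_{l'}\}$ only through their union. Lemma \ref{lem:decoy} gives $\E[G]\leq 2/r$, and Jensen's inequality completes the proof of the claim. \hfill\qedsymbol

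\medskip
Claim 2 holds for the labels of agent $j$ by symmetry, and there are at most $2T^3$ labels in all. The expected number of successful indices is thus at most $2+2T^3\sqrt{2T/r}\leq 3$.
\end{proof}

The proof of Corollary \ref{cor:m} applies unchanged, with $k=1$. So the best ratio for OSP in expectation is also between $\Omega(\min\{n,\sqrt{m/\log(2m)}\})$ and $O(\min\{n,\sqrt m\})$.

\section{Allocation without transfers}\label{sec:nomoney}

Without money, a natural objective is \emph{Nash welfare}, the geometric mean of the agents' expected values. Define the ratio for this objective as before, with the optimum taken over lotteries. Giving $M$ to a random agent again has ratio at most $n$.

\begin{corollary}\label{cor:nash}
Under the hypotheses of either theorem, the mechanism's ratio for Nash welfare is at least $n(1-2n^2/T)$.
\end{corollary}
\begin{proof}
At the profile given by Lemma \ref{lem:reduce}, optimal Nash welfare is at least $1-n/T$. The mechanism's Nash welfare is at most the arithmetic mean of the expected values, which is at most $(1+3n^2/(2T))/n$.
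\end{proof}

By contrast, the Partial Allocation mechanism of Cole, Gkatzelis and Goel (2013) uses no payments, is truthful in expectation, and has ratio at most $e$. Appendix \ref{app:pa} checks that their argument applies to lotteries over bundles. The gap between dominant strategies and either kind of simple mechanism is therefore of order $n$.

\section{Conclusion}\label{sec:conclusion}

This paper asks whether modest relaxations of OSP make it possible to allocate complementary items well. In the worst case they do not. Neither a subexponential amount of reasoning by cases nor averaging over hidden coins improves appreciably on a random dictator, once there are polynomially many items. The reason is the same for both. To coordinate two agents, a mechanism must tell apart some reports of one of them while her outcome still depends on the other, and a hybrid type prevents this.

Three questions are not settled here. First, a factor of $\sqrt{\log m}$ separates the bounds stated in terms of $m$. Second, the two relaxations are treated separately: Theorem \ref{thm:cases} allows lotteries only at leaves, and Theorem \ref{thm:exp} allows only one case. Third, the valuations \eqref{eq:val} have strong complementarities. The results do not answer the question of Ron and Schoepflin (2025) of whether a constant ratio is possible for submodular or subadditive valuations.

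\appendix
\section{Omitted proofs}

\subsection{Proof of Corollary \ref{cor:m}}\label{app:m}

\begin{proof}
Let $T=200km$, so that $q=O(\log(2km))$. Let $n'=\min\{n,\lfloor\sqrt{m/q}\rfloor\}$. If $n'<2$ the bound is trivial. Otherwise, run the construction on $n'$ of the agents. Give each remaining agent the valuation that equals $1$ on $M$ and $0$ on every other bundle.

If one of the remaining agents is served, nobody else is. So welfare is still at most $1+\binom{W}{2}$, where $W$ counts the served agents among the chosen $n'$. Proposition \ref{prop:pair} is unaffected, because it holds the other agents' types fixed. The proof of Lemma \ref{lem:reduce} now gives a ratio of at least $n'(1-2n'^2/T)\geq 0.99\,n'$.
\end{proof}

\subsection{Partial Allocation for lotteries}\label{app:pa}

This is the argument of Cole, Gkatzelis and Goel (2013), restated for the present model. For a lottery $x$ over allocations, let $y_j(x)$ be the reported expected value of agent $j$. Let $x^*$ maximize $\prod_jy_j(x)$, and let $x^{-i}$ maximize $\prod_{j\neq i}y_j(x)$. Both maxima are positive, because every agent values $M$ at $1$. Draw an allocation from $x^*$, and let agent $i$ keep her bundle with probability
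\[
f_i=\prod_{j\neq i}\frac{y_j(x^*)}{y_j(x^{-i})}\leq 1 .
\]
Her payoff is her true expected value at $x^*$, times $\prod_{j\neq i}y_j(x^*)$, divided by a number that does not depend on her report. A truthful report makes $x^*$ maximize this expression.

The first-order condition for $x^*$, in the direction of $x^{-i}$, gives $\sum_jy_j(x^{-i})/y_j(x^*)\leq n$. By the inequality of arithmetic and geometric means,
\[
\frac1{f_i}\leq\Big(\frac n{n-1}\Big)^{n-1}<e .
\]
So every agent receives at least $1/e$ of her value at the Nash optimum.

\end{document}
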